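\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The bounded orbit problem for planar diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $C^\infty$ diffeomorphism of the plane which has no fixed point although all its orbits are bounded. This solves the bounded orbit problem in the differentiable category. The example extends smoothly to the 2-sphere, where it can be taken arbitrarily close to a reflection. A second construction gives an area--preserving homeomorphism of the plane with bounded orbits and no fixed point.
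\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brouwer \cite{brouwer}, a single bounded orbit forces an orientation--preserving homeomorphism of the plane to have a fixed point. Simple examples show that one bounded orbit is not enough when orientation is reversed. The \emph{bounded orbit problem}, discussed by Brechner and Mauldin in \cite{brechnermauldin}, asks whether a fixed point must exist if \emph{every} orbit is bounded. The question is specific to dimension 2, since $\R^3$ carries flows without rest points whose orbits have uniformly bounded diameter \cite{kuperbergreed}.

A little uniformity makes the answer positive. Bell \cite{bell} extended the theorem of Cartwright and Littlewood \cite{cartwrightlittlewood} by proving that any homeomorphism of the plane has a fixed point in each invariant non--separating continuum. Consequently, there is a fixed point as soon as some arc joining a point to its image has a bounded orbit. Without such a hypothesis the answer is negative, as Boyles showed in \cite{boyles}. Mai, Shi, Yan and Zeng \cite{msyz} recently gave a new counterexample, in which all non--periodic orbits converge to the same orbit of period 2. Shi and Yu \cite{shiyu} proved that every counterexample has infinitely many periodic orbits.

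The examples in \cite{boyles, msyz} are obtained as homeomorphisms, by topological constructions. To our knowledge, the problem has remained open for diffeomorphisms, even of class $C^1$, and for area--preserving homeomorphisms. This article settles both cases. The main result is best stated on the sphere.

\begin{theorem}\label{thm:smooth}
Every $C^\infty$ neighborhood of the reflection of $S^2$ in its equator contains a $C^\infty$ diffeomorphism $f$ such that $f$ has exactly one fixed point $P$ and, for every $q \neq P$, the closure of $\{f^n(q) : n \in \Z\}$ does not contain $P$.
\end{theorem}

Stereographic projection from $P$ gives the solution of the differentiable problem.

\begin{corollary}\label{cor:plane}
There exists a $C^\infty$ diffeomorphism of $\R^2$ without fixed points all of whose orbits are bounded.
\end{corollary}

In the conservative setting, boundedness of all orbits implies that almost every point is recurrent. This does not produce a fixed point either.

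\begin{theorem}\label{thm:area}
There exists a homeomorphism of $\R^2$ without fixed points which preserves Lebesgue measure and all of whose orbits are bounded.
\end{theorem}

We keep the general layout of the examples in \cite{boyles, msyz}: a map resembling a glide reflection acts on an open strip, and the orbits which run along the strip accumulate on points of period 2. Such orbits have to be steered away from the axis of the reflection, some to one side and some to the other. Differentiability is an obstacle here because orbits which need opposite treatment become arbitrarily close. We tell them apart by an extremely small perturbation, whose effect is amplified by a slow alternation of contraction and expansion. This mechanism is akin to the ratchets of statistical physics, see \cite{reimann}. Theorem \ref{thm:area} uses a different device, conjugation by a rapidly oscillating map which almost commutes with the dynamics, an idea which goes back to Anosov and Katok \cite{anosovkatok}. We do not obtain an example which is differentiable and area--preserving at the same time.

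\section{Definitions and basic concepts}

\subsection{Model maps}

Orbits are always two--sided. We use the notation
$$\sigma(x,y) = (x,-y), \qquad S = (-1,1) \times \R, \qquad \Omega = \R^2 \setminus \{(x,0) : |x| \ge 1\}.$$
We also fix an even $C^\infty$ function $\chi : \R \to [0,1]$ which is equal to 1 on $[-2,2]$ and whose support lies in $(-3,3)$.

\begin{definition}\label{def:model}
A homeomorphism $F$ of $\R^2$ is a \emph{model map} if
\begin{enumerate}
\item[$(i)$] $F = \sigma$ outside the open rectangle $(-1,1) \times (-5,5)$,
\item[$(ii)$] $F$ has no fixed point in $S$, and
\item[$(iii)$] the closure of the orbit of a point of $S$ contains neither $(1,0)$ nor $(-1,0)$.
\end{enumerate}
\end{definition}

A model map fixes the two rays which form $\R^2 \setminus \Omega$. The next two lemmas remove these rays, either by reducing them to a point or by deleting them.

\begin{lemma}\label{lem:sphere}
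A model map $F$ which is a $C^\infty$ diffeomorphism induces a $C^\infty$ diffeomorphism $f$ of $S^2$ with a unique fixed point, which lies in the closure of no other orbit. If $F$ tends to $\sigma$ in the $C^\infty$ topology, then $f$ tends to the reflection in the equator.
\end{lemma}
\begin{proof}
Put $F'(x+2j, y) = F(x,y) + (2j,0)$ for $|x| \le 1$ and $j \in \Z$. By $(i)$, the map $F' - \sigma$ is a locally finite sum of translates of $F - \sigma$, so $F'$ is smooth. The same holds for its inverse. Hence $F'$ descends to a diffeomorphism of the cylinder $(\R/2\Z) \times \R$.

Identify the cylinder with the Riemann sphere minus $\{0, \infty\}$ through $(x,y) \mapsto e^{\pi(y+ix)}$. Then $\sigma$ becomes the reflection $z \mapsto 1/\overline z$. Our diffeomorphism agrees with this reflection near $0$ and $\infty$, so it extends to a diffeomorphism $f$ of the sphere which exchanges these two points and depends continuously on $F$.

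Let $P$ be the image of $(\pm 1, 0)$. Every point outside the image of $S$, other than $P$, has period 2. The remaining points are covered by $(ii)$ and $(iii)$.
\end{proof}

\begin{lemma}\label{lem:slit}
If there is a model map which preserves Lebesgue measure, then Theorem \ref{thm:area} holds.
\end{lemma}
\begin{proof}
A model map $F$ leaves $\Omega$ invariant and has no fixed point there. The rectangle in $(i)$ is invariant, and the only points of its closure outside $\Omega$ are $(\pm 1, 0)$. The points of $\Omega$ outside the rectangle have period 2. By $(iii)$, every orbit in $\Omega$ therefore lies in a compact subset of $\Omega$.

The domain $\Omega$ is diffeomorphic to $\R^2$, being the conformal image of the strip $\{|\mathrm{Re}\, z| < \pi/2\}$ under $z \mapsto \sin z$. By a theorem of Greene and Shiohama \cite{greeneshiohama}, any two positive area forms on $\R^2$ of infinite total area are related by a diffeomorphism. Thus there is an area--preserving diffeomorphism $\Omega \to \R^2$, and it conjugates $F_{|\Omega}$ to the required map.
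\end{proof}

\subsection{Flat functions}\label{sec:flat}

A $C^\infty$ function on $(-1,1)$ will be called \emph{flat} if it tends to 0 at $\pm 1$ together with all its derivatives. A flat function is always extended by 0 to a $C^\infty$ function on $\R$. Our flat functions are built from
$$u = u(x) = \frac{1}{1-x^2}.$$
This function satisfies $u \ge 1$, $u' = 2xu^2$ and $u^{(j)} = O(u^{j+1})$ for every $j \ge 0$. It tends to $+\infty$ at both ends of the interval.

\subsection{Crossing an interval}

The following estimate is responsible for the amplification. The time needed to cross an interval depends only logarithmically on the drift $\beta$.

\begin{lemma}\label{lem:crossing}
Let $\alpha, \beta \in (0,1)$ and $m \ge 2$. Suppose that $z_0, \ldots, z_m \in (0,1)$ satisfy
$$z_{i+1} - z_i \ge \alpha \min\{z_i, 1 - z_i\} + \beta \qquad (0 \le i < m).$$
Then $(m-2)\,\alpha \le 4 \log(1/\beta)$.
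\end{lemma}
\begin{proof}
The sequence is increasing. If $z_i \le 1/2$, then $z_{i+1} \ge (1+\alpha) z_i$. Otherwise,
$$1 - z_{i+1} \le (1-\alpha)(1 - z_i) \le \frac{1 - z_i}{1+\alpha}.$$
In both cases the numbers $r_i = z_i/(1-z_i)$ satisfy $r_{i+1} \ge (1+\alpha) r_i$. Moreover, $z_1 \ge \beta$ and $1 - z_{m-1} \ge z_m - z_{m-1} \ge \beta$, so $r_1 \ge \beta$ and $r_{m-1} \le 1/\beta$. It follows that $(1+\alpha)^{m-2} \le \beta^{-2}$. Take logarithms and use $\log(1+\alpha) \ge \alpha/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}: A smooth example}

By Lemma \ref{lem:sphere}, it suffices to find model maps which are $C^\infty$ diffeomorphisms and converge to $\sigma$. They are defined by explicit formulas in Step I, and their smoothness is checked in Step II. In Step III we show that, once the alternation of signs due to $\sigma$ is removed, each orbit is eventually pushed in a single vertical direction. Step IV proves that this push, however small, expels the orbit from the band $|y| \le 1$.

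\medskip
\emph{Step I: Definition of the map $F$.}

Let $\varepsilon \in (0,1)$ be a small parameter. Define $\tau : (-1,1) \to \R$ by
$$\tau(x) = \varepsilon^{-1} x\, e^{2u}.$$
Since $\tau' = \varepsilon^{-1} e^{2u}(1 + 4x^2u^2)$, this is an increasing diffeomorphism. Consider the three functions
$$v(x) = \frac{1}{\tau'(x)}, \qquad a(x) = \varepsilon\, e^{-u} \sin u, \qquad
b(x) = e^{-1/\varepsilon}\, e^{-u^2} \sin\Big(\pi\Big(\tau(x) + \frac1u\Big)\Big).$$
Put $p(y) = y(1-y^2)$. Choose a $C^\infty$ function $\lambda : \R \to [0,1]$ equal to 1 on $[-3,3]$ and supported in $(-4,4)$. Let $T$ be the time--one map of the horizontal vector field $\lambda(y)\, v(x)\, \partial_x$, and define
$$G(x,y) = \big(x,\; y + \chi(y)\,(a(x)\, p(y) + b(x))\big), \qquad F = \sigma \circ T \circ G.$$

\medskip
\emph{Step II: $F$ is a diffeomorphism close to $\sigma$.}

Each derivative of $\tau$ is bounded by $\varepsilon^{-1} e^{2u}$ times a polynomial in $u$. The chain rule then gives constants $C_j$, independent of $\varepsilon$, such that
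$$|v^{(j)}| + |a^{(j)}| \le C_j\, \varepsilon\, e^{-u/2}, \qquad
|b^{(j)}| \le C_j\, \varepsilon^{-j} e^{-1/\varepsilon}\, e^{-u^2 + (2j+1)u}.$$
Hence $v$, $a$ and $b$ are flat, and their extensions to $\R$ tend to 0 in the $C^\infty$ topology as $\varepsilon \to 0$.

In particular, for small $\varepsilon$ the map $G$ restricts to an increasing diffeomorphism of every vertical line. So $F$ is a $C^\infty$ diffeomorphism which satisfies $(i)$ in Definition \ref{def:model}, and $F \to \sigma$ as $\varepsilon \to 0$. Fix such an $\varepsilon$ for the rest of the proof.

If $|y| \ge 3$, the second coordinate of $F(x,y)$ is $-y$. Thus $(ii)$ and $(iii)$ hold for these points. The set $(-1,1) \times (-3,3)$ is invariant, and on it $F$ increases $\tau(x)$ by exactly 1. This proves $(ii)$. It remains to prove $(iii)$ for an orbit $(x_n, y_n) = F^n(x_0,y_0)$ contained in this set. We will show that
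\begin{equation}\label{eq:goal}
|y_n| > 1 \quad \text{for all sufficiently large } |n|.
\end{equation}

\medskip
\emph{Step III: The drift along an orbit has eventually constant sign.}

Write $\tau(x_0) = l + \theta$ with $l \in \Z$ and $0 \le \theta < 1$, and let $u_n = u(x_n)$. Since $\tau(x_n) = l + n + \theta$, we have $u_n \to +\infty$ as $n \to \pm\infty$. Put $z_n = (-1)^{l+n} y_n$. As $\chi$ is even and $p$ is odd,
\begin{equation}\label{eq:recursion}
z_{n+1} = g_n(z_n), \qquad g_n(z) = z + \chi(z)\,\big(a(x_n)\, p(z) + \beta_n\big),
\end{equation}
where
$$\beta_n = (-1)^{l+n}\, b(x_n) = e^{-1/\varepsilon}\, e^{-u_n^2} \sin\Big(\pi\Big(\theta + \frac1{u_n}\Big)\Big).$$
Each $g_n$ is strictly increasing, because it is conjugate by $\pm\mathrm{id}$ to the restriction of $G$ to a vertical line.

We have $\sin(\pi(\theta + r)) \ge r$ for all sufficiently small $r > 0$. This is true also for $\theta = 0$, which is the reason for the term $1/u$ in the definition of $b$. Therefore there is $n_0$, depending on the orbit, such that
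\begin{equation}\label{eq:drift}
\beta_n \ge e^{-2u_n^2} \quad \text{whenever } |n| \ge n_0.
\end{equation}

For $j \in \{-1,0,1\}$ we have $p(j) = 0$ and $\chi(j) = 1$, so $g_n(j) = j + \beta_n$. Consequently,
\begin{equation}\label{eq:oneway}
|n| \ge n_0 \ \text{ and } \ z_n \ge j \quad \Longrightarrow \quad z_{n+1} > j.
\end{equation}
The number of $j \in \{-1,0,1\}$ with $z_n \ge j$ is then a non--decreasing function of $n$, both for $n \ge n_0$ and for $n \le -n_0$. It is thus eventually constant as $n \to +\infty$ and as $n \to -\infty$. Using (\ref{eq:oneway}) once more, we find that each of the two tails of $\{z_n\}$ eventually stays in one of the open intervals
$$(-\infty,-1), \qquad (-1,0), \qquad (0,1), \qquad (1,+\infty).$$

\medskip
\emph{Step IV: The two middle intervals are excluded.}

Suppose that one of the tails stays in $(j, j+1)$, where $j \in \{-1, 0\}$. Take a large number $U$ such that $\sin U = 1$ if $j = 0$ and $\sin U = -1$ if $j = -1$. Then $\sin U$ has the same sign as $p$ on $(j,j+1)$.

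The indices $n$ in this tail for which $|u_n - U| \le 1$ form a block of consecutive integers $n_1, \ldots, n_1 + m$. For large $U$, all of them satisfy $|n| \ge n_0$. While $u$ runs over $[U-1, U+1]$ we have $1/2 \le |x| < 1$, so $|\tau|$ varies by at least
$$\tfrac12 e^{2U+2} - e^{2U-2} \ge 3e^{2U}.$$
Since $\tau(x_n)$ advances by steps of length 1, it follows that $m \ge e^{2U}$.

On $(j,j+1)$ we have $|p(z)| \ge \frac34 \min\{z - j,\, j+1-z\}$. For $n$ in the block, $a(x_n)$ has the sign of $p(z_n)$, and $|a(x_n)| \ge \varepsilon\, e^{-U-1} \cos 1$. Hence (\ref{eq:recursion}) and (\ref{eq:drift}) give
$$z_{n+1} - z_n \ge \alpha \min\{z_n - j,\, j + 1 - z_n\} + \beta,
\qquad \alpha = \frac{\varepsilon\, e^{-U}}{10}, \quad \beta = e^{-2(U+1)^2}.$$
Apply Lemma \ref{lem:crossing} to the numbers $z_{n_1+i} - j$. We obtain
$$\frac{\varepsilon}{10}\,(e^{2U} - 2)\, e^{-U} \le 8\,(U+1)^2,$$
which is false for large $U$. This contradiction proves (\ref{eq:goal}), so $F$ is a model map. \hfill \qed

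\begin{remark}
The function $a$ cannot be omitted. Since $b$ is Lipschitz and $\{x_n\}$ is monotone, the series $\sum |b(x_{n+1}) - b(x_n)|$ converges, and so does $\sum \beta_n$. The total push which an orbit receives from $b$ is therefore finite. Observe also that $n_0$ is not uniform: it tends to infinity as $\theta \to 1$. Some lack of uniformity is unavoidable, by the theorem of Bell quoted in the introduction.
\end{remark}

\section{Proof of Theorem \ref{thm:area}: The area--preserving case}

By Lemma \ref{lem:slit}, we need an area--preserving model map. Step I provides a map $F_0$ of $S$ for which only the orbits on the axis $y = 0$ violate condition $(iii)$. In Step II we construct a conjugacy which deforms the axis into a curve close to a square wave. Step III shows that the conjugated map extends by $\sigma$ to the plane, and its orbits are examined in Step IV.

We work in $S$ with the coordinates $(t,y) \in \R^2$, where $t = \tan(\pi x/2)$. Distances and Lipschitz constants refer to these coordinates. The area form is $\delta(t)\, dt \wedge dy$, with
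$$\delta(t) = \frac{2}{\pi(1+t^2)}, \qquad \frac{\delta'(t)}{\delta(t)} = -\frac{2t}{1+t^2}.$$
For a smooth function $k(t,y)$, put
$$V_k = \Big(\partial_y k,\; -\partial_t k - \frac{\delta'}{\delta}\, k\Big).$$
This is the Hamiltonian vector field of $\delta k$, so its flow preserves both the area and the function $\delta k$. We denote the glide reflection by $\gamma(t,y) = (t+1,-y)$.

\medskip
\emph{Step I: An integrable map $F_0$.}

Let $\eta(y)$ be an odd $C^\infty$ function with $\eta(y) = y$ on $[-4,4]$, $\eta > 0$ on $(0,5)$ and $\eta = 0$ on $[5,+\infty)$. The field $V_\eta$ is bounded, hence complete. Let $F_0$ be its time--one map followed by $\sigma$.

The map $F_0$ preserves area, exchanges the half--planes $y > 0$ and $y < 0$, and sends $(t,0)$ to $(t+1,0)$. So it has no fixed point. It agrees with $\sigma$ for $|y| \ge 5$. The orbit of a point with $0 < |y| < 5$ lies in a level set $\{|\delta(t)\eta(y)| = c\}$ with $c > 0$, which is compact. Thus every orbit off the axis lies in a compact subset of $S$.

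The second component of $V_\eta$ is $O(1/|t|)$, and its first component is 1 for $|y| \le 4$. Therefore, as $|t| \to \infty$ and uniformly in $y$,
\begin{equation}\label{eq:F0}
\begin{aligned}
F_0(t,y) &= \big(t + O(1),\, -y + O(1/|t|)\big) && \text{for all } y,\\
F_0(t,y) &= \gamma(t,y) + O(1/|t|) && \text{for } |y| \le 3.
\end{aligned}
\end{equation}

\medskip
\emph{Step II: The conjugacy $h$.}

For $s \ge 1$, define
$$w_s(t) = \tanh\big(s^2 \sin(\pi(t + 1/s))\big), \qquad W_s(t) = \frac12 \int_{t-1}^{t} w_s(r)\, dr.$$
Both functions change sign under $t \mapsto t+1$ and are bounded by 1, and $W_s' = w_s$. Below, $C$ stands for constants independent of $s$ and $t$. We have $|w_s'| \le Cs^2$ and $|\partial_s w_s| + |\partial_s W_s| \le Cs$. Moreover,
\begin{equation}\label{eq:wave}
\lim_{s \to +\infty} |w_s(t)| = 1 \quad \text{for every } t \in \R.
\end{equation}
For integer $t$ this holds because $s^2 \sin(\pi/s) \to +\infty$.

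Let $h_s$ be the time--one map of the vector field
$$Y_s(t,y) = \big(-\chi'(y)\, W_s(t),\; \chi(y)\, w_s(t)\big).$$
This field is invariant under $\gamma$, and its Lipschitz constant is at most $Cs^2$. It follows that:
\begin{itemize}
\item $h_s$ commutes with $\gamma$;
\item $h_s$ and $h_s^{-1}$ have Lipschitz constant at most $e^{Cs^2}$;
\item $h_s$ is the identity for $|y| \ge 3$, and $h_s(t,0) = (t, w_s(t))$.
\end{itemize}

Now let the parameter vary slowly. Put
$$s(t) = \log\log(t^2 + 16), \qquad k(t,y) = -\chi(y)\, W_{s(t)}(t),$$
so that $s(t) \ge 1$ and $s'(t) = O(1/|t|)$. Then
$$V_k(t,y) = Y_{s(t)}(t,y) + \Big(0,\; \chi(y)\Big[s'(t)\, \partial_s W_s(t) + \frac{\delta'(t)}{\delta(t)}\, W_s(t)\Big]_{s = s(t)}\Big).$$
This field is bounded. Its time--one map $h$ is an area--preserving diffeomorphism of $S$ which moves points a bounded distance and is the identity for $|y| \ge 3$.

Fix $L > 0$, let $|t_0| \to \infty$ and write $s_0 = s(t_0)$. On any band of fixed width around the line $t = t_0$ we have $V_k - Y_{s_0} = O(s_0/|t_0|)$. The growth of $s$ is so slow that $e^{Cs_0^2} = O(|t_0|^{1/4})$. Gronwall's inequality therefore gives
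\begin{equation}\label{eq:frozen}
h^{\pm 1}(t,y) = h_{s_0}^{\pm 1}(t,y) + O(|t_0|^{-1/2}), \quad \text{uniformly for } |t - t_0| \le L \text{ and } y \in \R.
\end{equation}
In addition, the Lipschitz constant of $h_{s_0}$ is $O(|t_0|^{1/4})$.

\medskip
\emph{Step III: Extension to the plane.}

Define $F = h \circ F_0 \circ h^{-1}$ on $S$ and $F = \sigma$ outside $S$. We claim that
\begin{equation}\label{eq:limit}
F(t_0,y) = \big(t_0 + O(1),\; -y + o(1)\big) \quad \text{as } |t_0| \to \infty, \text{ uniformly in } y.
\end{equation}
Write $q = (t_0,y)$. Each of the three factors of $F$ changes $t$ by a bounded amount. This proves the assertion on the first coordinate and allows us to use (\ref{eq:frozen}) with a fixed $L$.

Suppose that $|y| \le 3$. The band $\{|y| \le 3\}$ is invariant under $h$, so (\ref{eq:F0}) and (\ref{eq:frozen}) give
$$F_0(h^{-1}(q)) = \gamma(h_{s_0}^{-1}(q)) + O(|t_0|^{-1/2}).$$
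Applying (\ref{eq:frozen}) again, together with the Lipschitz bound, we get
$$F(q) = h_{s_0}(\gamma(h_{s_0}^{-1}(q))) + O(|t_0|^{-1/4}) = \gamma(q) + O(|t_0|^{-1/4}).$$

Suppose now that $|y| \ge 3$. Then $h^{-1}(q) = q$. By (\ref{eq:F0}), the point $F_0(q)$ is within $O(1/|t_0|)$ of a point $q'$ whose second coordinate is $-y$. Since $h_{s_0}$ fixes $q'$, the same estimates give $F(q) = q' + O(|t_0|^{-1/2})$. The claim is proved.

In the original coordinates, (\ref{eq:limit}) says that $F - \sigma$ tends to 0 uniformly as $|x| \to 1$. Hence $F$ is a continuous bijection of $\R^2$, and so a homeomorphism by invariance of domain. It preserves Lebesgue measure because it does so on the invariant sets $S$ and $\R^2 \setminus S$.

\medskip
\emph{Step IV: The orbits of $F$.}

Conditions $(i)$ and $(ii)$ of Definition \ref{def:model} follow from the corresponding properties of $F_0$, since $h$ is the identity for $|y| \ge 3$. The orbits of $F$ in $S$ are the images under $h$ of the orbits of $F_0$. Those which come from orbits off the axis lie in compact subsets of $S$.

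The others have the form $\{h(t+n,0)\}_{n \in \Z}$. By (\ref{eq:frozen}), the second coordinate of $h(t+n,0)$ is
$$w_{s(t+n)}(t+n) + o(1) = (-1)^n\, w_{s(t+n)}(t) + o(1).$$
By (\ref{eq:wave}), its absolute value tends to 1 as $n \to \pm\infty$. So these orbits do not accumulate at the points $(x,y) = (\pm 1, 0)$ either, and $F$ is a model map. \hfill \qed

\medskip

The two constructions do not combine in an evident way. The first relies on contracting and expanding area, while the second gives no control of the derivatives along $\partial S$. The first also uses infinitely many changes of sign of the function $a$ on a bounded interval.

\medskip
\textbf{Question:} Let $f$ be a diffeomorphism of the plane all of whose orbits are bounded. Must $f$ have a fixed point if it preserves area? Must it have one if it is real analytic?

\end{document}
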